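\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\cst}{\mathrm{cst}}
\newcommand{\Drel}{D_{\mathrm{rel}}}
\newcommand{\str}{\operatorname{Str}}
\newcommand{\supp}{\operatorname{Supp}}
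\newcommand{\ch}{\mathrm{Ch}}
\newcommand{\chr}{\mathrm{Ch}_{\mathrm{rel}}}
\newcommand{\chs}{\mathrm{Ch}_{\mathrm{sup}}}

\title{A short proof of the multiplicativity of equivariant\\
Chern characters with generalized coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small \tableofcontents}

\section{Introduction}

This note gives a short proof of the multiplicativity theorems of Paradan and
Vergne \cite{PV3} for the relative equivariant Chern character localized by a
one-form. We recall the definitions and prove the estimates, so that no result
of \cite{PV1,PV2,PV3} is assumed.

These theorems come from index theory. Suppose that a compact Lie group $K$ acts
on a compact manifold $M$, and that $P$ is a transversally elliptic operator with
symbol $\sigma$. The index of $P$ is a generalized function on $K$ \cite{Atiyah}.
The formula of Berline and Vergne \cite{BV}, in the form given to it in
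\cite{PV4}, reads
$$
\mathrm{index}(P)(\exp X)=(2i\pi)^{-\dim M}\int_{\mathbf{T}^*M}
\widehat{A}(M)^2(X)\,\ch_c(\sigma,\lambda)(X)
$$
for small $X$ in the Lie algebra $\kgot$, where $\lambda$ is the Liouville form.
The proof in \cite{PV4} checks that the two sides have the same functorial
properties. For products, this relies on the multiplicativity of the Chern
character.

\medskip

Let now $N$ be any $K$-manifold, with an equivariant morphism of vector bundles
$\sigma$ and an invariant real one-form $\lambda$. Contraction of $\lambda$ with
the generating vector fields gives a map $f_\lambda:N\to\kgot^*$. Combining
Quillen's super-connections \cite{Quillen} with the localization of Witten
\cite{Witten} and Paradan \cite{P1,P2}, one obtains a relative class
$\chr(\sigma,\lambda)$ with generalized coefficients, supported on
$C_{\lambda,\sigma}=\supp(\sigma)\cap\{f_\lambda=0\}$. Theorems 3.16 and 3.32 of
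\cite{PV3} are the identities
\begin{align}
\chr(\sigma,\lambda)\diamond\chr(\tau)&=\chr(\sigma\odot\tau,\lambda),
\label{eq:intro1}\\
\chr^1(\sigma,\lambda)\diamond\chr^2(\tau,\mu)&=\chr(\sigma\odot\tau,\lambda+\mu).
\label{eq:intro2}
\end{align}
The second one concerns a product of groups $K=K_1\times K_2$, and holds relative
to the complement of a closed set containing $C_{\lambda+\mu,\sigma\odot\tau}$.
Both are special cases of Theorem \ref{theo:main} below, which needs no splitting
of $K$ and holds relative to the complement of $C_{\lambda+\mu,\sigma\odot\tau}$
itself.

The proof in \cite{PV3} follows the method of \cite{PV1,PV2}. A product of two
transgression forms is integrated over the two halves of a quadrant, the
differentials of these integrals are computed, and the results are glued by a
partition of unity. This is done once for (\ref{eq:intro1}), and once more for a
pair of one-forms. Then (\ref{eq:intro2}) is obtained by factoring both classes,
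reordering a product of four factors, and invoking \cite{PV2}. Convergence rests
on iterated Volterra expansions. (For ordinary cohomology, \cite{PV1} points out
another route, through Iversen's local Chern character \cite{Iversen}.)

We replace these steps by two observations.

$\bullet$ Regard the deformation parameter $t$ as a coordinate on the cylinder
$N\times[0,\infty)$. There the Chern form is exactly multiplicative, and
$\chr(\sigma,\lambda)$ is given by \emph{any} primitive of this form which is
rapidly decreasing in $t$, because rapidly decreasing forms have no cohomology.
The product $\diamond$ turns two such primitives into a third one. This is the
whole algebraic part of the proof.

$\bullet$ If forms of exterior degree $j$ are given the weight $(1+t)^{-j}$, the
curvature becomes a non-positive Hermitian operator plus an imaginary scalar plus
a bounded term. Cauchy's inequality for the exponential map then bounds all
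derivatives at once.

The tools are classical: the extra coordinate and the rescaling by exterior degree
are familiar from local index theory \cite{BGV}, and the contracting homotopy is
that of the Poincar\'e lemma \cite{BT}. Written out, the homotopy that we obtain
is, up to sign, the form ${\rm I}_\Phi$ of \cite{PV3}. The gain is that it no
longer has to be found or differentiated, and that one argument covers all cases.

\medskip

Section \ref{sec:forms} recalls the relative product and proves the uniqueness of
rapidly decreasing primitives. In Section \ref{sec:chern} we construct the Chern
character, prove Theorem \ref{theo:main}, and deduce (\ref{eq:intro1}) and
(\ref{eq:intro2}), together with their versions with supports. One point of
interpretation arises in (\ref{eq:intro2}). In general the two factors must be
restricted to smaller open sets \emph{before} they are multiplied, as is done in
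the proof of \cite[Theorem 3.26]{PV3}. Example \ref{exam} shows that the identity
cannot hold otherwise. We also prove that the order is irrelevant whenever the
unrestricted product exists, which is the case in the applications made in
\cite{PV3}. The Appendix contains the estimate on the exponential.

\section{Equivariant forms with generalized coefficients}\label{sec:forms}

We fix a compact Lie group $K$ acting on a manifold $N$, and write
$V_nX=\frac{d}{d\epsilon}\exp(-\epsilon X)\cdot n|_{\epsilon=0}$ for $X\in\kgot$.
Subsets, cut-off functions, metrics, morphisms, super-connections and one-forms
are all taken $K$-invariant. Wedge signs are omitted.

An element $\alpha$ of $\Acal^{-\infty}(\kgot,N)$ is a continuous equivariant
linear map
$$
Q\longmapsto\langle\alpha,Q\rangle=\int_\kgot\alpha(X)Q(X)\,dX
$$
from $\Ccal_c^\infty(\kgot)$ to the space of smooth forms on $N$ \cite{KV}. These
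elements form a module over the algebra of equivariant forms with smooth
coefficients. The differential $D=d-\iota(VX)$ obeys the Leibniz rule for this
module structure.

\subsection{Relative cohomology and its product}

Let $F\subset N$ be closed. The space $\Hcal^{-\infty}(\kgot,N,N\setminus F)$ is
the cohomology of the pairs $(\alpha,\beta)$ in
$\Acal^{-\infty}(\kgot,N)\oplus\Acal^{-\infty}(\kgot,N\setminus F)$ for the
differential
$$
\Drel(\alpha,\beta)=(D\alpha,\ \alpha|_{N\setminus F}-D\beta).
$$
Enlarging $F$ gives restriction maps, which we leave implicit.

For an open set $\Vcal$, let $\Hcal^{-\infty}_\Vcal(\kgot,N)$ be the cohomology of
the forms whose support in $N$ lies in $\Vcal$. Let $\Hcal^{-\infty}_F(\kgot,N)$
be the inverse limit of these spaces over the neighborhoods $\Vcal$ of $F$. If
$\chi$ equals $1$ near $F$, put
$$
\p^\chi(\alpha,\beta)=\chi\alpha+d\chi\,\beta .
$$
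Then $D\p^\chi=\p^\chi\Drel$, and on cocycles
$(\p^\chi-\p^{\chi'})(\alpha,\beta)=D((\chi-\chi')\beta)$. We thus get a map
$\p:\Hcal^{-\infty}(\kgot,N,N\setminus F)\to\Hcal^{-\infty}_F(\kgot,N)$, which
commutes with restrictions.

\medskip

For $k=1,2$, let $U_k=N\setminus F_k$ be open and let $a_k=(\alpha_k,\beta_k)$ be
a cocycle relative to $U_k$. We assume that $\alpha_k$ is even with smooth
coefficients, and that $\beta_k$ is odd. Suppose that a product $\beta_1\beta_2$
is defined on $U_1\cap U_2$ and satisfies
\begin{equation}\label{eq:leibniz}
D(\beta_1\beta_2)=\alpha_1\beta_2-\beta_1\alpha_2 .
\end{equation}
This is automatic if $\beta_2$ has smooth coefficients. Given a partition of unity
$\Phi_1+\Phi_2=1$ on $U_1\cup U_2$, subordinate to $U_1$ and $U_2$, set
\begin{equation}\label{eq:diamond}
a_1\diamond a_2=\big(\alpha_1\alpha_2,\ \Phi_1\beta_1\alpha_2
+\Phi_2\alpha_1\beta_2-d\Phi_1\,\beta_1\beta_2\big).
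\end{equation}
The following formal properties are those of \cite[Section 2]{PV1}.

\begin{lem}\label{lem:formal}
$\bullet$ The pair $a_1\diamond a_2$ is a cocycle relative to $U_1\cup U_2$, and
its class is independent of $\Phi$.

$\bullet$ If $\chi_k=1$ near $F_k$, then
$\p^{\chi_1}(a_1)\,\p^{\chi_2}(a_2)-\p^{\chi_1\chi_2}(a_1\diamond a_2)$ is the
differential of a form supported in
$\mathrm{supp}\,\chi_1\cap\mathrm{supp}\,\chi_2$. In other words,
$\p(a_1)\wedge\p(a_2)=\p(a_1\diamond a_2)$ in
$\Hcal^{-\infty}_{F_1\cap F_2}(\kgot,N)$.
\end{lem}

\begin{proof}
By (\ref{eq:leibniz}) and $d\Phi_2=-d\Phi_1$, the differential of the second entry
of (\ref{eq:diamond}) is $\alpha_1\alpha_2$. Two partitions $\Phi,\Phi'$ give
cocycles differing by $\Drel\big(0,(\Phi_1-\Phi_1')\beta_1\beta_2\big)$.

For the second point, let $\theta=\Phi_2\chi_2\,d\chi_1-\Phi_1\chi_1\,d\chi_2$.
Extended by zero, this one-form vanishes near $F_1\cup F_2$ and has the required
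support. Moreover $d\theta=d(\chi_1\chi_2)\,d\Phi_1-d\chi_1\,d\chi_2$. The
difference in question therefore expands to
$\theta(\beta_1\alpha_2-\alpha_1\beta_2)+d\theta\,\beta_1\beta_2
=D(\theta\beta_1\beta_2)$.
\end{proof}

\subsection{Rapidly decreasing forms on a cylinder}

Let $I=[0,\infty)$, with coordinate $t$ and trivial action of $K$, and let
$U\subset N$ be open. On $U\times I$ the operator $D$ includes the term
$dt\,\partial_t$, and
\begin{equation}\label{eq:cartan}
D\,\iota(\partial_t)+\iota(\partial_t)\,D=\partial_t .
\end{equation}

\begin{defi}
A form $\gamma\in\Acal^{-\infty}(\kgot,U\times I)$ is {\rm rapidly decreasing} if,
for each test function $Q$, all derivatives of $\langle\gamma,Q\rangle$ are
$O((1+t)^{-r})$ for every $r$, locally uniformly on $U$.
\end{defi}

This condition is local on $U$. It is preserved by $D$, and by multiplication by
invariant forms on $U$. For such a form $\gamma$, define
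$$
J\gamma(t)=-\int_0^\infty\big(\iota(\partial_t)\gamma\big)(t+u)\,du .
$$
Here and below, integrals are taken after pairing with $Q$. They are continuous in
$Q$ by the Banach--Steinhaus theorem. The form $J\gamma$ is again rapidly
decreasing.

\begin{lem}\label{lem:unique}
Let $\omega$ be a closed, rapidly decreasing form on $U\times I$.

$\bullet$ We have $D(J\omega)=\omega$.

$\bullet$ Any rapidly decreasing form $B$ with $DB=\omega$ satisfies
$B=J\omega+D(JB)$.
\end{lem}

\begin{proof}
By (\ref{eq:cartan}),
$(DJ+JD)\gamma(t)=-\int_0^\infty\partial_u\gamma(t+u)\,du=\gamma(t)$.
Take $\gamma=\omega$, and then $\gamma=B$.
\end{proof}

\section{The relative Chern character}\label{sec:chern}

\subsection{The Chern form on the cylinder}

Let $\Ecal=\Ecal^+\oplus\Ecal^-$ be an equivariant Hermitian bundle on $N$, and
let $\sigma:\Ecal^+\to\Ecal^-$ be a morphism. Put $v_\sigma=\sigma+\sigma^*$, an
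odd Hermitian endomorphism of $\Ecal$. The least eigenvalue $h_\sigma(n)\geq0$ of
$v_\sigma(n)^2$ is continuous in $n$. It vanishes exactly on the set
$\supp(\sigma)$ where $\sigma$ fails to be invertible. For a real one-form
$\lambda$, define $f_\lambda:N\to\kgot^*$ by
$\langle f_\lambda,X\rangle=\lambda(VX)$, and put
$$
C_{\lambda,\sigma}=\supp(\sigma)\cap\{f_\lambda=0\}.
$$

Choose a super-connection $\A$ on $\Ecal$ with no term of exterior degree $0$. Its
equivariant curvature is $\F_0(X)=\A^2+\Lcal(X)-[\iota(VX),\A]$. On $N\times I$,
consider the super-connection $dt\,\partial_t+\A+it(v_\sigma+\lambda)$. Its
equivariant curvature is $\F_t+i\,dt\,(v_\sigma+\lambda)$, where
\begin{equation}\label{eq:curv}
\F_t(X)=-t^2v_\sigma^2-it\langle f_\lambda,X\rangle
+it\big([\A,v_\sigma]+d\lambda\big)+\F_0(X).
\end{equation}
Its equivariant Chern form is
$$
\omega=\str\big(\e^{\F_t+i\,dt\,(v_\sigma+\lambda)}\big)=c(t)-dt\,\eta(t),
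$$
with
$$
c(t)=\str(\e^{\F_t}),\qquad
\eta(t)=-i\str\big((v_\sigma+\lambda)\e^{\F_t}\big).
$$
We use the standard fact that the equivariant Chern form of an invariant
super-connection is $D$-closed \cite[Section 7.1]{BGV}. Thus $D\omega=0$.

\medskip

Let $(\tau,\mu,\A')$ be a second set of data, on a bundle $\Ecal'$. We use the
index $1$ for the forms attached to $(\sigma,\lambda,\A)$, and the index $2$ for
those attached to $(\tau,\mu,\A')$. On the graded tensor product
$\Ecal\otimes\Ecal'$, the morphism $\sigma\odot\tau$ is defined by
$v_{\sigma\odot\tau}=v_\sigma\otimes1+1\otimes v_\tau$. The two summands
anticommute, so that $\supp(\sigma\odot\tau)=\supp(\sigma)\cap\supp(\tau)$.

We use the index $12$ for
$(\sigma\odot\tau,\lambda+\mu,\A\otimes1+1\otimes\A')$. The corresponding
super-connection on $N\times I$ is the tensor product of the first two. Its
curvature is the sum of their curvatures, which commute. Hence
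\begin{equation}\label{eq:product}
\omega_{12}=\omega_1\,\omega_2 .
\end{equation}

All questions of convergence are governed by the non-negative quadratic form
$$
q_n(s,t)=s^2h_\sigma(n)+t^2h_\tau(n)+\|sf_\lambda(n)+tf_\mu(n)\|^2,
\qquad n\in N.
$$

\begin{prop}\label{prop:decay}
Let $U\subset N$ be open and let $S\subset I\times I$ be a closed cone. Assume
that $q_n>0$ on $S\setminus\{0\}$ for every $n\in U$. Consider
$\Omega=\omega_1(s)\,\omega_2(t)$ as a form on $N\times I\times I$. Then, for each
test function $Q$, all derivatives of $\langle\Omega,Q\rangle$ are
$O((1+s+t)^{-r})$ for every $r$, for $(s,t)\in S$, locally uniformly on $U$.
\end{prop}

\begin{proof}
Let $n$ range over a compact subset of a chart of $U$, and put
$\xi=sf_\lambda(n)+tf_\mu(n)$. Fix a partial derivative $\partial$ in $(n,s,t)$.
By Lemma \ref{lem:estimate} of the Appendix and the product rule,
$\partial\Omega=\e^{-i\langle\xi,X\rangle}b$, where on the support of $Q$
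$$
\|\partial_X^\nu b\|\leq\cst(\nu)\,(1+s+t)^m\,\e^{-s^2h_\sigma-t^2h_\tau}
$$
with $m$ \emph{independent of the multi-index $\nu$}. Integration by parts with
the operator $(1-\Delta_X)^r$ gives, for every integer $r\geq 0$,
$$
\|\langle\partial\Omega,Q\rangle\|\leq
\cst\,\frac{(1+s+t)^m\,\e^{-s^2h_\sigma-t^2h_\tau}}{(1+\|\xi\|^2)^r}
\leq\cst\,\frac{(1+s+t)^m}{(1+q_n(s,t))^r}.
$$
By compactness and homogeneity, $q_n(s,t)\geq\epsilon(s+t)^2$ on $S$ for some
$\epsilon>0$.
\end{proof}

The bound applies to each of the components $c_1(s)c_2(t)$, $\eta_1(s)c_2(t)$,
$c_1(s)\eta_2(t)$ and $\eta_1(s)\eta_2(t)$ of $\Omega$.

\subsection{The Chern character deformed by a one-form}

Let $[0]$ be the zero morphism $N\times\Cbb\to N\times\{0\}$. For
$(\tau,\mu,\A')=([0],0,d)$ we have $\omega_2=1$. Proposition \ref{prop:decay},
with $S=I\times\{0\}$, then shows that $\omega$ is rapidly decreasing over
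$N\setminus C_{\lambda,\sigma}$. By Lemma \ref{lem:unique}, the restriction of
$(\omega,J\omega)$ to $t=0$ is a cocycle. This restriction is the pair
$$
(c(0),\beta),\qquad c(0)=\ch(\A),\qquad\beta=\int_0^\infty\eta(t)\,dt,
$$
considered in \cite{PV3}.

\begin{defi}
The class of $(c(0),\beta)$ in
$\Hcal^{-\infty}(\kgot,N,N\setminus C_{\lambda,\sigma})$ is denoted by
$\chr(\sigma,\lambda)$. Its image under $\p$ is denoted by $\chs(\sigma,\lambda)$.
When $\lambda=0$, we write $\chr(\sigma)$ and $\chs(\sigma)$.
\end{defi}

For $\lambda=0$, the form $\beta$ has smooth coefficients, by Lemma
\ref{lem:estimate}.

The class does not depend on $\A$ or on the Hermitian metric. Indeed, join two
choices by a segment and perform the construction on $N\times[0,1]$. This gives a
cocycle $(\tilde\alpha,\tilde\beta)$ relative to
$(N\setminus C_{\lambda,\sigma})\times[0,1]$. Let $L$ be integration over $[0,1]$,
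so that $DL+LD$ is the difference of the restrictions to the two ends. The two
cocycles on $N$ then differ by $\Drel(L\tilde\alpha,-L\tilde\beta)$.

\subsection{Tensor product}

Cut the quadrant $I\times I$ along its diagonal, and let $G_1,G_2$ be the closed
sets where $q_n$ has a non-trivial zero in one half or in the other:
\begin{align*}
G_1&=\{n\in N\mid q_n(1,u)=0\ \text{for some }u\in[0,1]\},\\
G_2&=\{n\in N\mid q_n(u,1)=0\ \text{for some }u\in[0,1]\}.
\end{align*}
Taking $u=0$ shows that $C_{\lambda,\sigma}\subset G_1$ and
$C_{\mu,\tau}\subset G_2$. The zeros of $q_n$ form a vector space, and $(1,1)$ is
always a linear combination of $(1,u)$ and $(u',1)$ for $u,u'\in[0,1]$. Therefore
$$
G_1\cap G_2=\{n\mid q_n(1,1)=0\}=C_{\lambda+\mu,\sigma\odot\tau}.
$$

On $N\setminus(G_1\cup G_2)$, Proposition \ref{prop:decay} applies with
$S=I\times I$, and we define
\begin{equation}\label{eq:beta12}
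\beta_1\beta_2=\int_0^\infty\!\!\int_0^\infty\eta_1(s)\,\eta_2(t)\,ds\,dt .
\end{equation}
This is the expression for the product used in the proofs of \cite{PV3}. It
satisfies (\ref{eq:leibniz}), by Lemma \ref{lem:products} below.

\begin{rem}\label{rem:product}{\rm
Formula (\ref{eq:beta12}) is the usual product of distributions, defined by
regularization. To see this, replace $\omega_1(s)(X)$ by $\omega_1(s)(X-Z)$. This
translates the amplitude of Lemma \ref{lem:estimate} and multiplies it by
$\e^{is\langle f_\lambda,Z\rangle}$, so the proof of Proposition \ref{prop:decay}
is unchanged, locally uniformly in $Z\in\kgot$. The double integral is thus
continuous in $Z$. By Fubini's theorem it equals
$\lim_{\epsilon\to0}(\kappa_\epsilon*\beta_1)\beta_2$, for any smooth approximate
identity $\kappa_\epsilon$ on $\kgot$ with shrinking supports. In particular, it
is the module product when $\beta_2$ has smooth coefficients.}
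\end{rem}

\begin{theo}\label{theo:main}
Let $F_1\supset G_1$ and $F_2\supset G_2$ be closed sets. Restrict
$\chr(\sigma,\lambda)$ to the pair $(N,N\setminus F_1)$ and $\chr(\tau,\mu)$ to
the pair $(N,N\setminus F_2)$. Compute the products with the representatives
$(c_k(0),\beta_k)$, for any choice of super-connections and metrics.

$\bullet$ In $\Hcal^{-\infty}(\kgot,N,N\setminus(F_1\cap F_2))$, we have
$$
\chr(\sigma,\lambda)\diamond\chr(\tau,\mu)=\chr(\sigma\odot\tau,\lambda+\mu).
$$

$\bullet$ In $\Hcal^{-\infty}_{F_1\cap F_2}(\kgot,N)$, we have
$$
\chs(\sigma,\lambda)\wedge\chs(\tau,\mu)=\chs(\sigma\odot\tau,\lambda+\mu).
$$
\end{theo}

If $\mu=0$, then $G_1=C_{\lambda,\sigma}$ and $G_2=\supp(\tau)$, and no
restriction is needed. In view of Remark \ref{rem:product}, we obtain Theorems
3.16 and 3.22 of \cite{PV3}.

\begin{coro}
For all $\sigma$, $\tau$ and $\lambda$,
\begin{align*}
\chr(\sigma,\lambda)\diamond\chr(\tau)&=\chr(\sigma\odot\tau,\lambda)
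&&\text{in }\ \Hcal^{-\infty}(\kgot,N,N\setminus C_{\lambda,\sigma\odot\tau}),\\
\chs(\sigma,\lambda)\wedge\chs(\tau)&=\chs(\sigma\odot\tau,\lambda)
&&\text{in }\ \Hcal^{-\infty}_{C_{\lambda,\sigma\odot\tau}}(\kgot,N).
\end{align*}
\end{coro}

To prove the theorem, we form the product $\diamond$ on the cylinder. Put
$B_k=J\omega_k=\int_0^\infty\eta_k(t+u)\,du$. The three products which occur are
\begin{gather*}
B_1\omega_2=\int_0^\infty\eta_1(t+u)\,\omega_2(t)\,du,\qquad
\omega_1B_2=\int_0^\infty\omega_1(t)\,\eta_2(t+u)\,du,\\
B_1B_2:=\int_0^\infty\!\!\int_0^\infty\eta_1(t+u)\,\eta_2(t+u')\,du\,du'.
\end{gather*}
The last one restricts to $\beta_1\beta_2$ at $t=0$.

\begin{lem}\label{lem:products}
The forms $B_1\omega_2$, $\omega_1B_2$ and $B_1B_2$ are rapidly decreasing over
$N\setminus G_1$, $N\setminus G_2$ and $N\setminus(G_1\cup G_2)$ respectively.
Over the last set, $D(B_1B_2)=\omega_1B_2-B_1\omega_2$.
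\end{lem}

\begin{proof}
Apply Proposition \ref{prop:decay} to the cones $\{s\geq t\}$, $\{s\leq t\}$ and
$I\times I$. This gives the first assertion, and justifies differentiation under
the integral signs. Since $\eta_k=-\iota(\partial_t)\omega_k$ and $D\omega_k=0$,
Formula (\ref{eq:cartan}) gives $D\eta_k=-\partial_t\omega_k$. So $D$ of the
integrand of $B_1B_2$ is
$$
-\partial_u\omega_1(t+u)\;\eta_2(t+u')+\eta_1(t+u)\;\partial_{u'}\omega_2(t+u'),
$$
whose integral is $\omega_1B_2-B_1\omega_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{theo:main}.}
Let $U_k=N\setminus F_k$, and let $\Phi$ be a partition of unity on
$U=U_1\cup U_2$ subordinate to $U_1$ and $U_2$. By Lemma \ref{lem:formal} applied
to $N\times I$, and by (\ref{eq:product}),
$$
(\omega_1,B_1)\diamond(\omega_2,B_2)=(\omega_{12},B),\qquad
B=\Phi_1B_1\omega_2+\Phi_2\omega_1B_2-d\Phi_1\,B_1B_2,
$$
is a cocycle. Thus $B$ is a primitive of $\omega_{12}$ on $U\times I$. It is
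rapidly decreasing by Lemma \ref{lem:products}. By Lemma \ref{lem:unique}, it
differs from $J\omega_{12}$ by $D(JB)$, so that
$$
(\omega_1,B_1)\diamond(\omega_2,B_2)=(\omega_{12},J\omega_{12})-\Drel(0,JB).
$$
Restriction to $t=0$ gives the first point. The second follows by applying $\p$
and Lemma \ref{lem:formal}.\hfill$\square$

\subsection{Product of groups}

Suppose now that $K=K_1\times K_2$. Write $f_\lambda=(f^1_\lambda,f^2_\lambda)$
and $f_\mu=(f^1_\mu,f^2_\mu)$, and fix invariant norms on $\kgot_1^*$ and
$\kgot_2^*$. Consider the open sets
$$
W_1=N\setminus\big(\supp(\sigma)\cap\{f^1_\lambda=0\}\big),\qquad
W_2=N\setminus\big(\supp(\tau)\cap\{f^2_\mu=0\}\big).
$$
In \cite{PV3}, the classes $\chr^1(\sigma,\lambda)$ and $\chr^2(\tau,\mu)$ are
those of $(c_1(0),\beta_1|_{W_1})$ and $(c_2(0),\beta_2|_{W_2})$. Their images
under $\p$ are $\chs^1(\sigma,\lambda)$ and $\chs^2(\tau,\mu)$. (The first cocycle
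is smooth along $\kgot_2$ and the second along $\kgot_1$, but we shall not need
this.) Put
$$
F_1=\supp(\sigma)\cap\{\|f^1_\lambda\|\leq\|f^1_\mu\|\},\qquad
F_2=\supp(\tau)\cap\{\|f^2_\mu\|\leq\|f^2_\lambda\|\}.
$$
Then $N\setminus F_k\subset W_k$, and $F=F_1\cap F_2$ is the set denoted by
$\supp(\sigma\odot\tau)\cap\Ccal(\lambda,\mu)$ in \cite{PV3}. The next statement
contains Theorems 3.26 and 3.32 of that paper.

\begin{theo}\label{theo:groups}
$\bullet$ With the two factors restricted to $(N,N\setminus F_1)$ and
$(N,N\setminus F_2)$, we have
\begin{align*}
\chr^1(\sigma,\lambda)\diamond\chr^2(\tau,\mu)&=\chr(\sigma\odot\tau,\lambda+\mu)
&&\text{in }\ \Hcal^{-\infty}(\kgot,N,N\setminus F),\\
\chs^1(\sigma,\lambda)\wedge\chs^2(\tau,\mu)&=\chs(\sigma\odot\tau,\lambda+\mu)
&&\text{in }\ \Hcal^{-\infty}_F(\kgot,N).
\end{align*}

$\bullet$ Suppose that the product $\beta_1\beta_2$ extends to all of
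$W_1\cap W_2$ and satisfies (\ref{eq:leibniz}) there. Then the same identities
hold when the unrestricted factors are multiplied first and the product is
restricted afterwards.

$\bullet$ This hypothesis holds if $f_\mu$ is nowhere a negative multiple of
$f_\lambda$ on $W_1\cap W_2\cap\supp(\sigma\odot\tau)$. In particular, it holds if
$f^1_\mu$ vanishes identically.
\end{theo}

\begin{proof}
At a point of $G_1$ we have $h_\sigma=0$ and $f_\lambda=-uf_\mu$ with
$0\leq u\leq1$. Hence $G_1\subset F_1$, and likewise $G_2\subset F_2$. The first
point is therefore a case of Theorem \ref{theo:main}.

For the second point, work on $N\setminus F$. A partition of unity subordinate to
the sets $N\setminus F_k$ is also subordinate to the sets $W_k\setminus F$. By
Lemma \ref{lem:formal}, it gives the same class as the restriction of a partition
subordinate to $W_1$ and $W_2$. This proves the relative identity. The identity
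with supports follows from the second point of Lemma \ref{lem:formal}, applied to
$W_1$ and $W_2$.

Finally, let $n\in W_1\cap W_2$ belong to $G_1\cup G_2$. Since $q_n(1,0)$ and
$q_n(0,1)$ are positive, $q_n(s,t)=0$ for some $s,t>0$. Then
$n\in\supp(\sigma\odot\tau)$ and $f_\mu(n)=-(s/t)f_\lambda(n)$. As $n\in W_1$, we
have $f^1_\lambda(n)\neq0$, and so $f_\mu^1(n)\neq0$. Either assumption of the
third point excludes such an $n$. Thus $W_1\cap W_2$ avoids $G_1\cup G_2$, and
Lemma \ref{lem:products} applies.
\end{proof}

If $F$ is compact, we may take the components of the second identity in a
relatively compact neighborhood of $F$. This gives the corresponding identity for
Chern characters with compact support. The condition $f^1_\mu=0$ holds in both
applications of \cite[Section 4]{PV3}, namely free actions and exterior products.

The second point of the theorem does need a hypothesis.

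\begin{exam}\label{exam}{\rm
Let $K_1=K_2=S^1$ both act on $N=\Rbb^2$ by rotations. Use polar coordinates
$(r,\varphi)$, and take $\sigma=\tau=[0]$ and $\vartheta=r^2d\varphi$. For a real
number $x\neq0$, the form $\beta$ attached to $x\vartheta$ is
$$
-ix\vartheta\int_0^\infty\e^{itxr^2(X+Y)}dt=\frac{d\varphi}{X+Y\pm i0},
\qquad(X,Y)\in\kgot_1\times\kgot_2,
$$
where $\pm$ is the sign of $x$. So the choices
$(\lambda,\mu)=(2\vartheta,-\vartheta)$ and
$(\lambda,\mu)=(\vartheta,-2\vartheta)$ give the same two unrestricted factors,
and $F=\{0\}$ for both. However, $\lambda+\mu$ equals $\vartheta$ in one case and
$-\vartheta$ in the other, and
$$
\chr([0],\vartheta)-\chr([0],-\vartheta)=\big[0,\,-2i\pi\,\delta(X+Y)\,d\varphi\big].
$$
This class is not zero: for $\chi$ compactly supported, its image under $\p^\chi$
has integral $4i\pi^2\delta(X+Y)$. Hence no product depending only on the
unrestricted factors can satisfy (\ref{eq:intro2}) in general.}
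\end{exam}

\section{Appendix}

We prove the estimate used in Proposition \ref{prop:decay}. Write
$$
\omega=\e^{-it\langle f_\lambda,X\rangle}\,a(n,t,X),
$$
and work in a chart of $N$.

\begin{lem}\label{lem:estimate}
Let $\partial$ be a partial derivative of order $k$ in $(n,t)$, and let
$\partial_X^\nu$ be any partial derivative in $X$. For $(n,X)$ in a compact set
and all $t\geq0$,
$$
\|\partial\,\partial_X^\nu a\|\leq\cst\,(1+t)^{\dim N+1+2k}\,\e^{-t^2h_\sigma(n)}.
$$
\end{lem}

\begin{proof}
By (\ref{eq:curv}), $a=\str(\e^H)$ with
$$
H=-t^2v_\sigma^2+tH_1+H_0(X),
$$
where $H_1=i([\A,v_\sigma]+d\lambda)$ and
$H_0(X)=\F_0(X)+i\,dt\,(v_\sigma+\lambda)$. Trivialize $\Ecal^\pm$ by local
unitary frames, and let $E$ be the fiber of $\Ecal$. The algebra in which $H$
takes its values acts faithfully on the Hermitian space $\Lambda\otimes E$, where
$\Lambda$ is the exterior algebra on $\dim N+1$ generators. The operator
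$v_\sigma^2$ preserves the exterior degree, $H_0$ does not lower it, and $H_1$
raises it by at least one.

Fix the point $(n,t,X)$ at which the derivative is to be evaluated, and put
$\rho=1+t$. We keep $\rho$ constant while differentiating. Define a new Hermitian
norm by
$$
\Big\|\sum_jw_j\Big\|_\rho^2=\sum_j\rho^{-2j}\|w_j\|^2,
\qquad w_j\in\Lambda^j\otimes E .
$$
An operator $A$ which raises the degree by $j$ satisfies
$\|A\|_\rho\leq\rho^{-j}\|A\|$. Hence $\|tH_1+H_0\|_\rho\leq C$, where $C$ depends
only on the compact set. Also $v_\sigma^2\geq h_\sigma(n)$ for the new scalar
product. So, for any operator $Z$ and any vector $w$,
$$
\mathrm{Re}\,\big((H+Z)w,w\big)_\rho\leq
\big(C-t^2h_\sigma(n)+\|Z\|_\rho\big)\,\|w\|_\rho^2 .
$$
Differentiating $\|\e^{u(H+Z)}w\|^2_\rho$ with respect to $u\in[0,1]$, we deduce
$$
\|\e^{H+Z}\|_\rho\leq\e^{C-t^2h_\sigma(n)+\|Z\|_\rho}.
$$
Apply Cauchy's inequality to the entire function
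$z\mapsto\exp(H+z_1Z_1+\cdots+z_lZ_l)$ on the polydisc
$|z_j|\leq(l\|Z_j\|_\rho)^{-1}$. For the $l$-th differential of the exponential at
$H$, this gives
\begin{equation}\label{eq:cauchy}
\|d^l\!\exp_H(Z_1,\dots,Z_l)\|_\rho\leq
l^l\,\e^{1+C-t^2h_\sigma(n)}\,\|Z_1\|_\rho\cdots\|Z_l\|_\rho .
\end{equation}

By the chain rule, $\partial\,\partial_X^\nu\e^H$ is a finite sum of terms
$d^l\!\exp_H(Z_1,\dots,Z_l)$, in which each $Z_j$ is a derivative of $H$ of
positive order. If $Z_j$ involves a derivative in $X$, then only $H_0$
contributes, and $\|Z_j\|_\rho\leq\cst$. There are at most $k$ other factors, and
each satisfies $\|Z_j\|_\rho\leq\cst\,\rho^2$. Thus (\ref{eq:cauchy}) yields
$$
\|\partial\,\partial_X^\nu\e^H\|_\rho\leq\cst\,\rho^{2k}\,\e^{-t^2h_\sigma(n)}.
$$
It remains to note that $\|A\|\leq\rho^{\dim N+1}\|A\|_\rho$ for every operator
$A$, and to take the super-trace.
\end{proof}

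\end{document}
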